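\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\He}{\mathcal H}
\newcommand{\T}{\tilde T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Class elements in norms]{On the coefficients of class elements in norms for Iwahori--Hecke algebras of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2004, Francis and Jones expanded the norm basis of the centre of the Hecke algebra of $S_n$ in terms of the minimal basis. Up to powers of the parameter, the coefficients are values of permutation characters. Proofs through symmetric functions were later found by Lascoux and by Wan and Wang.

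We prove the formula by a direct count. The terms of a norm which contribute to a given coefficient are in bijection with the fixed points counted by the permutation character, and they all contribute the same power of the parameter.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The centre of the Iwahori--Hecke algebra $\He$ of $S_n$ has a $\Q[\xi]$--basis of norms $b_\alpha$, due to Jones \cite{Jon90}, and a $\Z[\xi]$--basis of class elements $\Gamma_\lambda$, due to Geck and Rouquier \cite{GR97} and characterized by Francis \cite{Fra99}. Both are indexed by the partitions of $n$. The aim of this paper is a short proof of the formula of Francis and Jones \cite[Theorem 9.2]{FJ05} which connects them. In it, $w_\alpha$ is a shortest permutation of cycle type $\alpha$, its length is $l_\alpha$, and $(1_{S_\lambda})^{S_n}$ is the character of $S_n$ acting on the cosets of the parabolic subgroup $S_\lambda$.

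\medskip
\noindent\textbf{Theorem \ref{thm:main}.}
\emph{For every partition, and indeed every composition, $\alpha$ of $n$,}
\[
b_\alpha=\sum_{\lambda\vdash n}(1_{S_\lambda})^{S_n}(w_\alpha)\,\xi^{l_\lambda-l_\alpha}\,\Gamma_\lambda .
\]

There are three earlier proofs known to us. The original one \cite{FJ05} rests on an analysis of double cosets, a partial order on norms, and a Mackey-type rule for projecting norms onto parabolic subalgebras. Lascoux \cite[Theorems 9 and 12]{Las06} specializes a generating function for norms of products of Jucys--Murphy elements, which he evaluates with non-commutative symmetric functions. The simplest is that of Wan and Wang \cite[Corollary 4.3]{WW15}. They start from Lascoux's expansion of the parabolic norms of the identity by $0$--$1$ matrices, and from the fact that these norms form a basis over a field. Using transitivity of norms, they deduce that the direct sum of the centres over all $n$ is a ring isomorphic to the ring of symmetric functions. The formula then comes from expanding power sums in monomial functions, once Jones's element $\eta_{(m)}$ has been identified with $\Gamma_{(m)}$.

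The proof given here needs no auxiliary basis, no symmetric functions and no extension of scalars, and it obtains $\eta_{(m)}=\Gamma_{(m)}$ as a special case. Each summand in the definition of $b_\alpha$ has the form $\T_{x^{-1}}\T_{w_\alpha x}$. We show that the coefficient of $\T_{w_\lambda}$ in such a product is either $0$ or $\xi^{l_\lambda-l_\alpha}$, and we list the $x$ for which it is non-zero.

The tools are not new. Extracting coefficients by an inner product goes back to \cite{FJ05}. The closest precedent for our calculation is in \cite{Las06}: Lemma 4 there is the diagonal term of our Lemma \ref{lem:product}, and the proof of Lemma 11 there uses the one-block case of our Lemma \ref{lem:norm}. Lemma \ref{lem:product} is itself an easy instance of expansion by distinguished subwords \cite{Deo85}. Similar expansions occur in Ram's character calculation \cite{Ram91}, and in the work of Trinh and Williams \cite{TW26} on norms of the identity and of the full twist. What we add is the use of the off-diagonal terms to treat every $b_\alpha$ directly, and the resulting bijection.

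Section \ref{sec:defs} fixes notation and Section \ref{sec:bases} recalls the two bases. Apart from standard facts on the length function and the basis $\{\T_w\}$, the only result we quote is the one defining the $\Gamma_\lambda$. In particular we reprove that $b_\alpha$ is central, although the earlier proofs take this from \cite{Jon90}. The new argument consists of the two lemmas in Section \ref{sec:expansions} and the count in Section \ref{sec:coeffs}. Examples follow in Section \ref{sec:examples}.

\section{Definitions and notation}\label{sec:defs}

\subsection{Compositions and partitions}

We write $\lambda\vDash n$ for a composition and $\lambda\vdash n$ for a partition. A composition $\lambda=(\lambda_1,\dots,\lambda_r)$ cuts $\{1,\dots,n\}$ into consecutive intervals of sizes $\lambda_1,\dots,\lambda_r$, called its \emph{blocks}. We write $\mu\le\lambda$ if every block of $\mu$ lies in a block of $\lambda$. Splitting off the largest element from each block of size at least two gives a composition denoted $\lambda-1$.

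\subsection{The symmetric group}

Permutations are composed from right to left, $s_i=(i\ \ i+1)$, and $\ell$ is the length function. The \emph{word} of $x\in S_n$ is $x(1)x(2)\cdots x(n)$. The subgroup preserving every block of $\lambda$ is $S_\lambda$.

For $\mu\le\lambda$, an element $d\in S_\lambda$ is the shortest in its coset $S_\mu d$ exactly when $d^{-1}$ is increasing on each block of $\mu$. These are the \emph{distinguished} right coset representatives, and they satisfy $\ell(yd)=\ell(y)+\ell(d)$ for $y\in S_\mu$ (see \cite[\S2.1]{GP00}).

Let $w_\lambda$ be the product of the $s_i\in S_\lambda$ in increasing order of $i$. On a block $\{a,\dots,b\}$ it is the cycle $a\mapsto a+1\mapsto\dots\mapsto b\mapsto a$. Its length is $l_\lambda=n-r$, the least possible in its conjugacy class $C_\lambda$. The subwords of the product defining $w_\lambda$ are the products defining the $w_\mu$ with $\mu\le\lambda$.

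The cosets of $S_\lambda$ correspond to ordered set partitions of $\{1,\dots,n\}$ with parts of sizes $\lambda_1,\dots,\lambda_r$. Such a set partition is fixed by $w_\alpha$ exactly when each part is a union of blocks of $\alpha$. Therefore
\begin{equation}\label{eq:character}
(1_{S_\lambda})^{S_n}(w_\alpha)=
\begin{array}{l}
\text{the number of ways to put the blocks of $\alpha$ into}\\
\text{boxes $1,\dots,r$ so that box $j$ has total size $\lambda_j$.}
\end{array}
\end{equation}

\subsection{The Hecke algebra}

As in \cite{FJ05}, $\He=\He_n$ is the $\Z[\xi]$--algebra with basis $\{\T_w\mid w\in S_n\}$ in which $\T_x\T_y=\T_{xy}$ when lengths add, and $\T_{s_i}^2=\T_1+\xi\T_{s_i}$. Thus
\begin{equation}\label{eq:rule}
\T_z\T_{s_i}=
\begin{cases}
\T_{zs_i}&\text{if }z(i)<z(i+1),\\
\T_{zs_i}+\xi\T_z&\text{if }z(i)>z(i+1).
\end{cases}
\end{equation}
The subalgebra spanned by the $\T_w$ with $w\in S_\lambda$ is $\He_\lambda$, and $Z(\He)$ is the centre of $\He$.

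Let $\ip{\ }{\ }$ be the bilinear form for which the $\T_w$ are orthonormal. Left multiplication by $\T_{s_i}$ acts on each pair $\T_w,\T_{s_iw}$ with $\ell(s_iw)>\ell(w)$ by the symmetric matrix
$\left(\begin{smallmatrix}0&1\\1&\xi\end{smallmatrix}\right)$. Hence
\begin{equation}\label{eq:adjoint}
\ip{\T_{x^{-1}}g}{h}=\ip{g}{\T_xh}\qquad(x\in S_n,\ g,h\in\He).
\end{equation}

\section{Bases for the centre}\label{sec:bases}

Everything in this section is known.

\subsection{The norm basis}

\begin{defn}[\cite{Jon90}]
For $\mu\le\lambda$, let $\D$ be the set of distinguished right coset representatives of $S_\mu$ in $S_\lambda$, and put $\N_{S_\lambda,S_\mu}(h)=\sum_{d\in\D}\T_{d^{-1}}h\T_d$. For $\alpha\vDash n$ put
\[
\eta_\alpha=\N_{S_{\alpha-1},1}(\T_{w_\alpha}),\qquad
b_\alpha=\N_{S_n,S_\alpha}(\eta_\alpha).
\]
\end{defn}

We need only that $b_\alpha$ is central. A reader content to quote this may pass to Section \ref{sec:minimal}. The proof below uses the Jucys--Murphy elements \cite{DJ87}, whose product is known to equal $\eta_{(m)}$ (see \cite{Jon90} and \cite[Lemma 11]{Las06}).

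\begin{lem}[\cite{Jon90}]\label{lem:commute}
If $h\in\He$ commutes with $\He_\mu$, then $\N_{S_\lambda,S_\mu}(h)$ commutes with $\He_\lambda$.
\end{lem}

\begin{proof}
Fix a simple reflection $s\in S_\lambda$. For $d\in\D$, either $ds\in\D$ or $ds=td$ for a simple reflection $t\in S_\mu$ \cite[Lemma 2.1.2]{GP00}. In the second case $\T_d\T_s=\T_t\T_d$ and $\T_s\T_{d^{-1}}=\T_{d^{-1}}\T_t$, so $\T_{d^{-1}}h\T_d$ commutes with $\T_s$. The other $d$ form pairs $\{d,ds\}$. Each pair contributes an element of the form $g+\T_sg\T_s$, whose product with $\T_s$ on either side is $\T_sg+g\T_s+\xi\T_sg\T_s$.
\end{proof}

\begin{thm}[\cite{Jon90}]\label{thm:central}
For $\alpha\vDash n$ we have $b_\alpha\in Z(\He)$.
\end{thm}

\begin{proof}
The element $\eta_\alpha$ is a product of copies of the $\eta_{(\alpha_j)}$, one on each block. By Lemma \ref{lem:commute} it is enough to show that $\eta_{(m)}$ is central in $\He_m$. This is clear for $m\le2$, so let $m\ge3$ and use induction. For $2\le k\le m$ put
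\[
L_k=\N_{S_{k-1},S_{k-2}}(\T_{s_{k-1}})=\sum_{j<k}\T_{(j\ k)},
\]
where $S_0=S_1=1$. As $\T_{s_{k-1}}$ commutes with $\He_{k-2}$, summing first over $S_{k-2}$ in the definition of $\eta_{(k)}$ gives
\[
\eta_{(k)}=\N_{S_{k-1},S_{k-2}}(\eta_{(k-1)}\T_{s_{k-1}})=\eta_{(k-1)}L_k,
\]
the last step by induction. Thus $\eta_{(m)}=\eta_{(m-2)}LL_m$, where $L=L_{m-1}$.

By Lemma \ref{lem:commute}, both $\eta_{(m)}$ and $L_m$ commute with $\He_{m-1}$, which contains $L$. The remaining generator $T=\T_{s_{m-1}}$ commutes with $\eta_{(m-2)}$. It also commutes with $LL_m$, because $L_m=T+TLT$ gives
\[
T(LL_m)=TLT+TLTLT=(L_mL)T=(LL_m)T.\qedhere
\]
\end{proof}

\subsection{The minimal basis}\label{sec:minimal}

The class elements are defined by the following result.

\begin{thm}[\cite{GR97,Fra99}]
There is a unique $\Z[\xi]$--basis $\{\Gamma_\lambda\mid\lambda\vdash n\}$ of $Z(\He)$ such that $\Gamma_\lambda-\sum_{w\in C_\lambda}\T_w$ vanishes at $\xi=0$ and involves no $\T_v$ with $v$ of minimal length in its conjugacy class.
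\end{thm}

In particular $\ip{\Gamma_\lambda}{\T_{w_\mu}}=\delta_{\lambda\mu}$ for $\lambda,\mu\vdash n$, and so
\begin{equation}\label{eq:extract}
h=\sum_{\lambda\vdash n}\ip{h}{\T_{w_\lambda}}\,\Gamma_\lambda\qquad(h\in Z(\He)).
\end{equation}

\section{Two expansions in the Hecke algebra}\label{sec:expansions}

For $\alpha\vDash n$, let $X_\alpha$ be the set of $x\in S_n$ in whose word the largest element of each block of $\alpha$ stands to the right of the rest of that block.

\begin{lem}\label{lem:norm}
We have $b_\alpha=\sum_{x\in X_\alpha}\T_{x^{-1}}\T_{w_\alpha x}$.
\end{lem}

\begin{proof}
Write $x\in S_n$ uniquely as $yd$, with $y\in S_\alpha$ and $d$ distinguished for $S_\alpha$. The word of $d$ lists each block of $\alpha$ in increasing order. So $x\in X_\alpha$ exactly when $y$ fixes the largest element of each block, that is, when $y\in S_{\alpha-1}$. The definition of $b_\alpha$ therefore reads
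\[
b_\alpha=\sum_{x=yd\in X_\alpha}(\T_{d^{-1}}\T_{y^{-1}})(\T_{w_\alpha}\T_y\T_d).
\]
The first factor is $\T_{x^{-1}}$. Since $w_\alpha$ is increasing on each block of $\alpha-1$, we have $\ell(w_\alpha y)=\ell(w_\alpha)+\ell(y)$. Since also $w_\alpha y\in S_\alpha$, the second factor is $\T_{w_\alpha x}$.
\end{proof}

\begin{lem}\label{lem:product}
For $x\in S_n$ and $\lambda\vDash n$ we have
\[
\T_x\T_{w_\lambda}=\sum_\mu\xi^{l_\lambda-l_\mu}\,\T_{xw_\mu},
\]
summed over those $\mu\le\lambda$ for which
\begin{equation}\label{eq:descent}
x(\min M)>x(\min M')
\end{equation}
whenever a block $M$ of $\mu$ and the next block $M'$ lie in the same block of $\lambda$.
\end{lem}

\begin{proof}
Multiply $\T_x$ by the letters $s_i$ of $w_\lambda$ in turn, using \eqref{eq:rule}. At a term $\T_z$ we may always keep the letter $s_i$, passing to $\T_{zs_i}$. If $z(i)>z(i+1)$ we may also omit it, passing to $\xi\T_z$. The kept letters spell $w_\mu$ for some $\mu\le\lambda$. The $l_\lambda-l_\mu$ omitted letters are the $s_i$ with $i=\max M$ and $i+1=\min M'$, for $M,M'$ as in the statement. The product of the letters kept before such an $s_i$ sends $i$ to $\min M$ and fixes $i+1$. So the condition $z(i)>z(i+1)$ for omitting $s_i$ is \eqref{eq:descent}.
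\end{proof}

\section{Coefficients of class elements in norms}\label{sec:coeffs}

\begin{thm}\label{thm:main}
For every $\alpha\vDash n$,
\[
b_\alpha=\sum_{\lambda\vdash n}(1_{S_\lambda})^{S_n}(w_\alpha)\,\xi^{l_\lambda-l_\alpha}\,\Gamma_\lambda .
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:central} and \eqref{eq:extract}, the coefficient of $\Gamma_\lambda$ is $\ip{b_\alpha}{\T_{w_\lambda}}$. By \eqref{eq:adjoint} and the two lemmas of Section \ref{sec:expansions},
\[
\ip{b_\alpha}{\T_{w_\lambda}}
=\sum_{x\in X_\alpha}\ip{\T_{w_\alpha x}}{\T_x\T_{w_\lambda}}
=\sum_{(x,\mu)}\xi^{l_\lambda-l_\mu},
\]
where the last sum is over the pairs $(x,\mu)$ such that
\begin{enumerate}
\item[(a)] $x\in X_\alpha$ and $xw_\mu=w_\alpha x$;
\item[(b)] $\mu\le\lambda$ and \eqref{eq:descent} holds.
\end{enumerate}

The equation $xw_\mu x^{-1}=w_\alpha$ says that $x$ maps each block $M$ of $\mu$ onto a block $A$ of $\alpha$, preserving the cyclic order. Given this, $x\in X_\alpha$ says that $x(\max M)=\max A$ for each $M$, or equivalently that $x$ is increasing on each $M$. So the pairs satisfying (a) correspond bijectively to the orderings $A_1,\dots,A_k$ of the blocks of $\alpha$: the word of $x$ is $A_1A_2\cdots A_k$, with each block written in increasing order, and $\mu=(|A_1|,\dots,|A_k|)$. In particular $l_\mu=l_\alpha$.

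Condition (b) says that the list $A_1,\dots,A_k$ breaks into consecutive segments of total sizes $\lambda_1,\dots,\lambda_r$, and that within each segment the minima of the blocks decrease. To choose such a list is simply to choose which blocks go into which segment, since the order within a segment is then forced. By \eqref{eq:character} there are $(1_{S_\lambda})^{S_n}(w_\alpha)$ choices, and each contributes $\xi^{l_\lambda-l_\alpha}$.
\end{proof}

\begin{rem}
The theorem shows that $b_\alpha$ does not depend on the order of the components of $\alpha$, and that $\eta_{(n)}=b_{(n)}=\Gamma_{(n)}$. It also recovers Jones's theorem that the $b_\alpha$ with $\alpha\vdash n$ form a $\Q[\xi]$--basis of the centre. Indeed, by \eqref{eq:character} the coefficient of $\Gamma_\alpha$ in $b_\alpha$ is a positive integer, and every other $\Gamma_\lambda$ that occurs has fewer components.
\end{rem}

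The parabolic version \cite[Corollary 9.3]{FJ05} follows as well. For $\lambda\vDash n$ let $\Lambda_\lambda$ be the set of tuples $\theta=(\theta_1,\dots,\theta_r)$ with $\theta_j\vdash\lambda_j$. Regard $\theta$ as a composition of $n$ by concatenation, and let $\Gamma_\theta=\Gamma_{\theta_1}\otimes\dots\otimes\Gamma_{\theta_r}$ in $\He_\lambda\cong\He_{\lambda_1}\otimes\dots\otimes\He_{\lambda_r}$.

\begin{cor}
For $\mu\le\lambda$,
\[
\N_{S_\lambda,S_\mu}(\eta_\mu)=\sum_{\theta\in\Lambda_\lambda}(1_{S_\theta})^{S_\lambda}(w_\mu)\,\xi^{l_\theta-l_\mu}\,\Gamma_\theta .
\]
\end{cor}

\begin{proof}
Both sides factor over the blocks of $\lambda$, and the factors agree by Theorem \ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The bijection in $S_5$}
Let $\alpha=(2,1,1,1)$ and $\lambda=(3,2)$. The blocks of $\alpha$ are $12$, $3$, $4$ and $5$. They can be put into boxes of sizes $3$ and $2$ in four ways, and the corresponding words $x$ are
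\[
3\;12\mid5\;4,\qquad 4\;12\mid5\;3,\qquad 5\;12\mid4\;3,\qquad 5\;4\;3\mid12 .
\]
For the first, multiplying by $w_\lambda=s_1s_2s_4$ we omit $s_1$, keep $s_2$ and omit $s_4$. This gives the term $\xi^2\T_{32154}=\xi^2\T_{w_\alpha x}$. The coefficient of $\Gamma_{(3,2)}$ in $b_{(2,1,1,1)}$ is $4\xi^2$.

\subsection{A coefficient in $S_{10}$}
Let $\alpha=(3,2,2,1,1,1)$ and $\lambda=(5,3,2)$. The boxes can be filled as follows.
\[
\begin{array}{ccc|c}
\text{size }5&\text{size }3&\text{size }2&\text{ways}\\ \hline
3+2&2+1&1+1&6\\
3+2&1+1+1&2&2\\
3+1+1&2+1&2&6\\
2+2+1&3&1+1&3\\
2+1+1+1&3&2&2
\end{array}
\]
So the coefficient of $\Gamma_\lambda$ in $b_\alpha$ is $19\xi^3$. The arXiv version of \cite{FJ05} gives $11\xi^3$ for this example. The difference comes from two class sizes being doubled in that calculation, and has no bearing on the theorem.

\begin{thebibliography}{Ram91}

\bibitem[Deo85]{Deo85}
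V.~V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells}, Invent. Math. \textbf{79} (1985), 499--511.

\bibitem[DJ87]{DJ87}
R.~Dipper and G.~James, \emph{Blocks and idempotents of Hecke algebras of general linear groups}, Proc. London Math. Soc. (3) \textbf{54} (1987), 57--82.

\bibitem[Fra99]{Fra99}
A.~Francis, \emph{The minimal basis for the centre of an Iwahori--Hecke algebra}, J. Algebra \textbf{221} (1999), 1--28.

\bibitem[FJ05]{FJ05}
A.~Francis and L.~Jones, \emph{On bases of centres of Iwahori--Hecke algebras of the symmetric group}, J. Algebra \textbf{289} (2005), 42--69. Numbering as in arXiv:math/0401036.

\bibitem[GP00]{GP00}
M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[GR97]{GR97}
M.~Geck and R.~Rouquier, \emph{Centers and simple modules for Iwahori--Hecke algebras}, in: Finite reductive groups (Luminy, 1994), Birkh\"auser, Boston, 1997, 251--272.

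\bibitem[Jon90]{Jon90}
L.~K. Jones, \emph{Centers of generic Hecke algebras}, Trans. Amer. Math. Soc. \textbf{317} (1990), 361--392.

\bibitem[Las06]{Las06}
A.~Lascoux, \emph{The Hecke algebra and structure constants of the ring of symmetric polynomials}, arXiv:math/0602379 (2006).

\bibitem[Ram91]{Ram91}
A.~Ram, \emph{A Frobenius formula for the characters of the Hecke algebras}, Invent. Math. \textbf{106} (1991), 461--488.

\bibitem[TW26]{TW26}
M.-T.~Q. Trinh and N.~Williams, \emph{Partial resolutions and noncrossing combinatorics}, arXiv:2601.17293 (2026).

\bibitem[WW15]{WW15}
J.~Wan and W.~Wang, \emph{Frobenius map for the centers of Hecke algebras}, Trans. Amer. Math. Soc. \textbf{367} (2015), 5507--5520. Numbering as in arXiv:1208.4446.

\end{thebibliography}

\end{document}
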